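\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimM}{\overline{\dim}_M}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Fourier Dimension of Products with a Fixed Salem Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fourier dimension of $RY$ when $Y\subseteq\RR^d$ is fixed and $R$ ranges over all non-empty compact subsets of $(0,\infty)$. For each $\alpha\in[0,d]$ we construct a Salem set $Y$ of Hausdorff and Minkowski dimension $\alpha$ such that $\dim_F(RY)\geq\min\{d,\alpha+\dim_H(R),2\alpha\}$ for every $R$. We also prove that no set of upper Minkowski dimension $\alpha$ satisfies a better bound. This settles a conjecture of Hambrook and Taylor in all cases. When $\alpha\geq\min\{1,d/2\}$ it holds in a stronger form, and every product $RY$ is a Salem set. For smaller $\alpha$ it is false, except in the trivial case $d=1$, $\alpha=0$.
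\end{abstract}

\maketitle

\section{Introduction}

Given non-empty compact sets $R\subseteq(0,\infty)$ and $Y\subseteq\RR^d$, consider the union of dilates
\[
RY=\{ry:r\in R,\ y\in Y\}.
\]
Hambrook and Taylor \cite{HT} showed that lower bounds for the Fourier dimension of $RY$ control the size of the sets $RY+Z$. They also showed that the unit sphere $Y$ satisfies
\begin{equation}\label{hope}
\dim_F(RY)\geq\min\{d,\dim_F(R)+\dim_F(Y)\}
\end{equation}
for every $R$. Our purpose is to find the best bound of this kind that a single set $Y$ of prescribed dimension can satisfy.

We write $\dim_H$, $\dim_F$ and $\dimM$ for Hausdorff, Fourier and upper Minkowski dimension, and $|A|$ for Lebesgue measure. We put $e(x)=e^{2\pi ix}$, $\jb{\xi}=1+|\xi|$ and $x_+=\max\{x,0\}$. The notation $A\lesssim B$ stands for $A=O(B)$, and $A\approx B$ for $A\lesssim B\lesssim A$.

\subsection{Main Results}

The starting point is \cite[Conjecture 1.5]{HT}.

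\begin{conjecture}[Hambrook, Taylor]\label{conj}
For $\alpha\in[0,d]$, some compact $Y\subseteq\RR^d$ with $\dim_F(Y)=\dim_H(Y)=\dimM(Y)=\alpha$ satisfies \eqref{hope} for all non-empty compact $R\subseteq(0,\infty)$.
\end{conjecture}

Their existence theorem \cite[Theorem 1.6]{HT} gives such a set when $d=1$ and $Y$ is allowed to depend on $R$. Our first theorem holds in every dimension, uses one set $Y$ for all $R$, and replaces $\dim_F(R)$ by $\dim_H(R)$.

\begin{theorem}\label{lower}
Let $d\geq1$ and $\alpha\in[0,d]$. There is a compact set $Y\subseteq[1,2]^d$ with $\dim_F(Y)=\dim_H(Y)=\dimM(Y)=\alpha$ such that
\begin{equation}\label{main}
\dim_F(RY)\geq\min\{d,\ \alpha+\dim_H(R),\ 2\alpha\}
\end{equation}
for every non-empty compact $R\subseteq(0,\infty)$.
\end{theorem}

The term $2\alpha$ cannot be removed. For $d\geq2$ the reason is elementary.

\begin{prop}\label{easy}
Let $R\subseteq(0,\infty)$ and $Y\subseteq\RR^d$ be non-empty and compact, and let $\alpha=\dimM(Y)$. Then $\dim_H(RY)\leq\min\{d,\alpha+\dim_H(R)\}$. If $d\geq2$, then also $\dim_F(RY)\leq2\alpha$.
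\end{prop}

On the line the obstruction is arithmetic. It is our second main result.

\begin{theorem}\label{upper}
Let $Y\subseteq\RR$ be a compact set containing a non-zero point, with $\alpha=\dimM(Y)<1/2$. For every $b\in[2\alpha,1)$ there is a compact set $R\subseteq[1,2]$ of positive Lebesgue measure such that
\[
\dim_F(RY)=\dim_F(R)=b.
\]
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for the pair $(d,\alpha)$ if and only if $\alpha\geq\min\{1,d/2\}$ or $(d,\alpha)=(1,0)$. If $\alpha\geq\min\{1,d/2\}$ and $Y$ is as in Theorem \ref{lower}, then $RY$ is a Salem set of dimension $\min\{d,\alpha+\dim_H(R)\}$ for every non-empty compact $R\subseteq(0,\infty)$.
\end{corollary}

Proposition \ref{easy} and Corollary \ref{cor} are proved in Section \ref{reverse}. Theorems \ref{lower} and \ref{upper} are proved in Sections \ref{seclower} and \ref{secupper}, which are independent of each other.

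\subsection{Dimensions}

For a non-empty compact set $A\subseteq\RR^d$, $\dim_F(A)$ is the supremum of the $\beta\in[0,d]$ for which $A$ carries a probability measure $\lambda$ with $|\widehat\lambda(\xi)|\lesssim\jb\xi^{-\beta/2}$. The set is Salem if $\dim_F(A)=\dim_H(A)$. We use Frostman's lemma and the inequalities
\[
\dim_F(A)\leq\dim_H(A)\leq\dimM(A),\qquad \dim_H(A\times B)\leq\dim_H(A)+\dimM(B);
\]
see \cite{Mat}. Multiplying $\lambda$ by a smooth compactly supported function preserves the decay estimate above \cite[Lemma 1]{EPS}.

\subsection{Reverse of \eqref{main} and Salem Sets}\label{reverse}

\begin{proof}[Proof of Proposition \ref{easy}]
The first claim holds because $RY$ is a Lipschitz image of $R\times Y$. It implies the second when $\alpha\geq1$. Let $d\geq2$ and $\alpha<1$, and suppose a probability measure $\lambda$ on $RY$ satisfies $|\widehat\lambda(\xi)|\lesssim\jb\xi^{-\beta/2}$ with $\beta<2$. The $\delta$-neighbourhood of a hyperplane with unit normal $\theta$ has measure
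\[
\lesssim\delta\int_{|\tau|\leq1/\delta}|\widehat\lambda(\tau\theta)|\,d\tau\lesssim\delta^{\beta/2}.
\]
For each $\epsilon>0$, the set $RY$ is covered by the $O(\delta)$-neighbourhoods of $O(\delta^{-\alpha-\epsilon})$ lines, and each line lies in a hyperplane. Hence $\beta\leq2\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\alpha\geq\min\{1,d/2\}$, the term $2\alpha$ in \eqref{main} is redundant, so Theorem \ref{lower} and Proposition \ref{easy} give the positive assertions. If $(d,\alpha)=(1,0)$, take $Y=\{1\}$. If $d\geq2$ and $\alpha<1$, then \eqref{hope} fails for $R=[1,2]$ by Proposition \ref{easy}. If $d=1$ and $0<\alpha<1/2$, it fails for the sets $R$ of Theorem \ref{upper}.
\end{proof}

When $d\geq2$, equality holds in \eqref{main} for every $R$. For all $d\geq 1$ and $s\in[0,1]$, the results above give
\[
\max_{\dimM(Y)=\alpha}\ \inf_{\dim_H(R)\geq s}\dim_F(RY)=\min\{d,\alpha+s,2\alpha\}.
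\]
If the constraint on $R$ is changed to $\dim_F(R)\geq s$, the value stays the same for $d\geq2$ and becomes $\max\{s,\min\{1,\alpha+s,2\alpha\}\}$ for $d=1$. Here one also uses that Salem sets of dimension $s$ exist and that $RY$ contains a dilate of $R$ when $Y\subseteq[1,2]$.

\subsection{Discussion of Theorems \ref{lower} and \ref{upper}}

For arbitrary compact $R,Y\subseteq(0,\infty)$, an estimate of Bourgain \cite[Theorem 7]{B10} gives $\dim_F(RY)\geq\dim_H(R)+\dim_H(Y)-1$. Orponen, de Saxc\'e and Shmerkin \cite{OSS} obtained power decay for any number of factors whose dimensions sum to more than $1$. Fu, Wang and Zhu \cite{FWZ}, extending a theorem of Kaufman, showed that if $Y\subseteq\RR$ is a non-singleton self-similar set of uniqueness, then for every uncountable compact $R$ the set $RY$ carries a measure whose Fourier transform tends to zero. That statement is uniform in $R$ but gives no rate.

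Hambrook and Taylor adapt the random Cantor construction of {\L}aba and Pramanik \cite{LP} to a given measure on $R$. As they note, this handles only countably many measures at once. Theorem \ref{upper} shows that the dependence of $Y$ on $R$ in their theorem is unavoidable when $0<\alpha<1/2$. Their set $Y$ is also Ahlfors regular, which we do not claim for ours.

Our set $Y$ is a random recursive set, similar to those of Bluhm \cite{Bl}. The measure on $RY$ is found by duality, and need not come from a product measure. Uniformity in $R$ comes from Maurey's empirical method, applied separately to each level set. This device is taken from work on the restricted isometry property \cite{RV,B14,HR}; related sampling arguments for sumsets appear in \cite{AP}.

For Theorem \ref{upper} we follow Ekstr\"om, Persson and Schmeling \cite{EPS} in bounding the Fourier dimension of a set by making it avoid arithmetically structured sets. We use random Bohr sets in place of their periodic sets, together with a non-concentrated cover of $Y$ in the spirit of Katz and Tao \cite{KT}. The main work is the matching lower bound for $\dim_F(R)$.

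\section{Proof of Theorem \ref{lower}}\label{seclower}

If $\alpha=0$, a single point will do. Otherwise we prove the following.

\begin{theorem}\label{measures}
Let $\alpha\in(0,d]$. There is a compact set $Y\subseteq[1,2]^d$ with $\dimM(Y)\leq\alpha$ and the following property. Let $0\leq s\leq\min\{1,\alpha\}$ and $0<\beta<\alpha+s$, and let $\nu$ be a probability measure on $[1,2]$ with $\nu(I)\lesssim|I|^s$ for all intervals $I$. Then $\supp(\nu)Y$ carries a probability measure $\lambda$ with $|\widehat\lambda(\xi)|\lesssim\jb\xi^{-\beta/2}$.
\end{theorem}

To deduce \eqref{main}, dilate $R$ so that $R\cap[1,2]$ is non-empty and has the same Hausdorff dimension as $R$, and apply Frostman's lemma (or use a point mass if $s=0$). Taking $R=\{1\}$ then shows that all three dimensions of $Y$ equal $\alpha$.

\subsection{Proof of Theorem \ref{measures}: General Construction}

Put $\delta_j=2^{-j^2}$ and $n_j=2^{\lfloor\alpha j^2\rfloor}$. Fix an even Schwartz probability density $\phi$ on $\RR^d$ with $\phi(0)>0$ and $\widehat\phi(\xi)=0$ for $|\xi|\geq1$. Take a rooted tree in which each vertex of generation $j-1$ has $n_j/n_{j-1}$ children. Attach independent random vectors $U_v$ with density $\phi$ to the vertices other than the root. Let $y_0=(3/2,\dots,3/2)$ and
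\[
Y=\Big\{y_0+\sum_{j\geq1}\delta_jU_{v_j}:(v_j)\text{ is an infinite path from the root}\Big\}.
\]
Since $\phi$ decays rapidly, the event that $|U_v|\leq2^{-j-1}\delta_j^{-1}$ for all $j$ and all $v$ in generation $j$ has positive probability. We work on this event, so $Y$ is a compact subset of $[1,2]^d$. Almost surely, for each $\epsilon>0$, we also have $|U_v|\leq\delta_j^{-\epsilon}$ throughout all late generations $j$. Then $Y$ is covered by $n_j$ balls of radius $O(\delta_j^{1-\epsilon})$. As $\log\delta_{j+1}/\log\delta_j\to1$, we get $\dimM(Y)\leq\alpha$.

Let $\mu_j$ be the distribution on $(\RR^d)^j$ of $(U_{v_1},\dots,U_{v_j})$ along a uniformly chosen path, and let $\mu_j'=\mu_{j-1}\times\phi$. For $u\in(\RR^d)^j$ and $i\leq j$, write $y_i=y_0+\sum_{k\leq i}\delta_ku_k$. The set $Q_j=\{u:\max_k|u_k|\leq\delta_j^{-1}\}$ has measure $1-O(1/n_j)$ for both $\mu_j$ and $\mu_j'$.

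Consider deterministic families $\mathcal F_{j,t}$ of continuous real functions on $(\RR^d)^j$, indexed by integers $j\geq1$ and $1\leq t\leq n_j$. We call the system \emph{admissible} if each $\mathcal F_{j,t}$ has a $1/n_j$-net of size $\exp(O(j^3t))$ in the supremum norm on $Q_j$. This is so if its members are described by $O(jt)$ real parameters of size $2^{O(j^2)}$ and depend on them, on $Q_j$, with Lipschitz constant $2^{O(j^2)}$.

\begin{lemma}\label{transfer}
For each admissible system there is almost surely a constant $C_1$ with the following property. Let $j\geq1$, and let $g^-\leq1$ and $g^+$ be Borel functions on $(\RR^d)^j$. Suppose that for each $t\leq n_j$ there is a random $g\in\mathcal F_{j,t}$, on an auxiliary probability space, such that
\[
\PP\big(g^-(u)-1/t\leq g(u)\leq g^+(u)+1/t\big)\geq1-1/n_j\quad\text{for every }u.
\]
Then, for $(\lambda,\lambda')=(\mu_j,\mu_j')$ and for $(\lambda,\lambda')=(\mu_j',\mu_j)$,
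\[
\int(g^-)_+\,d\lambda\leq20\int(g^+)_+\,d\lambda'+\frac{C_1j^5}{n_j}.
\]
\end{lemma}

\begin{proof}
Let $A$ be a Borel set. Given the first $j-1$ generations, $n_j\mu_j(A)$ is a sum of independent indicators and has mean $n_j\mu_j'(A)$. By Chernoff's bound, $\lambda(A)>2\lambda'(A)+z/n_j$ has probability at most $e^{-z/2}$. Apply this with $z=Cj^3t$ to the sets $Q_j\cap\{g_0>3/t\}$, where $g_0$ runs over the nets. The sum of the failure probabilities over all $j,t,g_0$ tends to $0$ as $C\to\infty$. So, almost surely,
\[
\lambda(g>4/t)\leq2\lambda'(g>2/t)+O(j^3t/n_j)
\]
for all $j$, $t$ and $g\in\mathcal F_{j,t}$. Averaging over the random $g$ gives
\[
\lambda(g^->5/t)\leq2\lambda'(g^+>1/t)+O(j^3t/n_j).
\]
Multiply by $5/t$ and sum over the $O(j^2)$ values $t=1,2,4,\dots,n_j$. The result follows because $(g^-)_+\leq5/n_j+\sum_t(5/t)\one_{g^->5/t}$ and $\sum_tt^{-1}\one_{g^+>1/t}\leq2(g^+)_+$.
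\end{proof}

Only countably many admissible systems occur below, and none depends on $\nu$. We fix an outcome for which Lemma \ref{transfer} holds for all of them. This fixes $Y$.

Now let $\nu,s,\beta$ be as in Theorem \ref{measures}. We may increase $\beta$ to make it rational. Since $\beta<\alpha+s\leq2\alpha$, there is a rational $\gamma$ with
\begin{equation}\label{gamma}
\max\{\beta/2,\beta-s\}<\gamma<\alpha.
\end{equation}
For the rest of this section, $A\lessapprox B$ means $A\leq C^jB$, where $C$ depends only on the construction of $Y$ and on $\nu,s,\beta,\gamma$.

\begin{lemma}\label{meansq}
Let $1\leq\rho\leq\delta_{j+1}^{-1}$, and let $\xi_1,\dots,\xi_j\in\RR^d$ have lengths in $[\rho/2,2\rho]$. For every complex measure $\sigma$ with $|\sigma|\leq\nu$,
\[
\int\Big|\widehat\sigma\Big(\sum_{k\leq j}\delta_ku_k\cdot\xi_k\Big)\Big|^2d(\mu_j+\mu_j')(u)\lessapprox\rho^{-s}.
\]
\end{lemma}

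\begin{proof}
For $0\leq i\leq j$, let $\Lambda_i=\sum_{k\leq i}\delta_ku_k\cdot\xi_k$ and $\ell_i=2/(\rho\delta_{i+1})$. Let $\mathcal P_i$ be the partition of $\RR$ into the intervals $(q\ell_i,(q+1)\ell_i]$, $q\in\ZZ$. These partitions are nested. With $\sigma_J=\sigma|_J$, set
\[
E_i=\sup_{|\sigma|\leq\nu}\ \sum_{J\in\mathcal P_i}\int|\widehat{\sigma_J}(\Lambda_i)|^2\,d\mu_i,
\]
and define $E_i'$ in the same way using $\mu_i'$. As $\ell_j\geq2$, it suffices to bound $E_j$ and $E_j'$. Note that $E_0\lesssim\ell_0^s\lesssim\rho^{-s}$.

To estimate $E_i'$, split $J$ into intervals of $\mathcal P_{i-1}$, expand the square, and integrate in $u_i$. This produces the factor $\widehat\phi((r-r')\delta_i\xi_i)$, which vanishes when $|r-r'|\geq\ell_{i-1}$. So only equal or adjacent intervals interact. For fixed $u_i$, replacing $\Lambda_{i-1}$ by $\Lambda_i$ amounts to modulating $\sigma$. Hence $E_i'\leq3E_{i-1}$.

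Next let $J\in\mathcal P_i$ with $\sigma_J\neq0$, and put $H=|\widehat{\sigma_J}(\Lambda_i)|/\|\sigma_J\|$. Translating $J$ to the origin shows that $H=|\EE\, e(\theta+\sum_{k\leq i}u_k\cdot\omega_k)|$ for some random $\theta\in[0,1]$ and $\omega_k$ with $|\omega_k|\leq4/\delta_{i+1}$. Let $\widetilde H$ be the same expression with the expectation replaced by the mean of $t$ independent samples. By Hoeffding's inequality there is $C=C(\alpha)\geq1$ such that, at each $u$, we have $|\widetilde H-H|^2\leq Ci^2/t$ with probability at least $1-1/n_i$. In that case
\[
H^2/2-Ci^2/t\leq\widetilde H^2\leq2H^2+2Ci^2/t.
\]
The possible functions $\widetilde H^2/(2Ci^2)$ form an admissible system. Lemma \ref{transfer} and the bound $\sum_J\|\sigma_J\|^2\lesssim\ell_i^s$ give
\[
E_i\leq80E_i'+O(i^7\ell_i^s/n_i)\leq240E_{i-1}+O(i^74^i\rho^{-s}),
\]
where we used $s\leq\min\{1,\alpha\}$. The lemma follows by iteration.
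\end{proof}

\subsection{Proof of Theorem \ref{measures}: Fourier Decay}

Write $R=\supp(\nu)$. For a finitely supported probability measure $\eta$ on $\RR^d\times[0,1]$, put
\[
f(x)=\int\jb\xi^{\beta/2}\cos2\pi(x\cdot\xi+\theta)\,d\eta(\xi,\theta).
\]
We will show that
\begin{equation}\label{dual}
\min_{RY}f\leq C\quad\text{with $C$ independent of $\eta$}.
\end{equation}
This suffices. Indeed, $\int f\,d\lambda$ is affine in $\eta$, and it is affine and continuous in $\lambda$ on the compact convex set of probability measures on $RY$. By the minimax theorem \cite{Fan}, one $\lambda$ satisfies $\int f\,d\lambda\leq C$ for all $\eta$. Taking point masses $\eta$ gives $|\widehat\lambda(\xi)|\leq C\jb\xi^{-\beta/2}$.

The plan is to carry a lower bound for $f$ on $RY$ towards the root of the tree, one generation at a time. At each step we replace both $\eta$ and $\nu$ by small random samples, so that Lemma \ref{transfer} applies. A weight $v_j$ creates a drift that absorbs the sampling errors.

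Let $m_i(\xi)=\prod_{k>i}\widehat\phi(\delta_k\xi)$. For $r\in[1,2]$, define
\[
f_i(r,u)=\int\jb\xi^{\beta/2}m_i(r\xi)\cos2\pi(ry_i\cdot\xi+\theta)\,d\eta(\xi,\theta).
\]
This is the mean of $f(r(y_i+\sum_{k>i}\delta_kU_k))$ for independent $U_k$ with density $\phi$. In particular $\int f_i\,\phi(u_i)\,du_i=f_{i-1}$. Only frequencies $|\xi|<\delta_{i+1}^{-1}$ contribute, so
\[
|f_i|\leq L_i:=(1+\delta_{i+1}^{-1})^{\beta/2}.
\]
Put $a_i=2^{-i-1}/L_i$ and
\[
v_j=1-\sum_{i=1}^ja_if_i,\qquad G_j(u)=\int f_jv_j\,d\nu(r),\qquad Z_j(u)=\int\sum_{i=1}^ja_if_i^2\,d\nu(r).
\]
Then $1/2\leq v_j\leq3/2$ and $|G_j|+Z_j\leq2L_j$. Since $f_jv_j=f_jv_{j-1}-a_jf_j^2$,
\begin{equation}\label{super}
\int(G_j+cZ_j)\,\phi(u_j)\,du_j\leq G_{j-1}+cZ_{j-1}\qquad(0\leq c\leq1).
\end{equation}

Let $\widetilde\eta$ and $\widetilde\nu$ be the empirical measures of $t$ samples from $\eta$ and $t$ samples from $\nu$, all independent. Define $\widetilde f_i,\widetilde v_j,\widetilde G_j,\widetilde Z_j$ by using these measures in place of $\eta$ and $\nu$.

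\begin{lemma}\label{sample}
There is a function $\Theta_j\geq0$ with $\int\Theta_j\,d(\mu_j+\mu_j')\lessapprox\delta_j^{-(\beta-s)_+}$ such that, for each $u$ and $t$, with probability at least $1-1/n_j$,
\[
|\widetilde G_j-G_j|+|\widetilde Z_j-Z_j|\lessapprox\sqrt{\Theta_j/t}+\sqrt{L_jZ_j/t}+L_j/t.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\sqrt{L_jZ_j/t}+L_j/t$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. We use two standard bounds for the mean of $t$ independent copies of a variable $X$, each valid for $z\geq1$ with probability at least $1-2e^{-z}$. If $X$ is real and $|X|\leq L$, the mean is within $O(\sqrt{z\EE X^2/t}+zL/t)$ of $\EE X$ (Bernstein). If $X$ takes values in a Hilbert space and $\|X\|\leq L$, it is within $O(L\sqrt{z/t})$ (bounded differences). We apply them $O(j)$ times, with $z$ a large multiple of $j^2$.

By the second bound and the definition of $Z_j$, for $1\leq i\leq j$ we have
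\[
\|\widetilde f_i-f_i\|\lessapprox L_i/\sqrt t,\qquad\|\widetilde v_j-v_j\|\lessapprox1/\sqrt t,\qquad\|f_i\|^2\lessapprox L_iZ_j.
\]
Put $Z^\circ=\sum_{i=1}^ja_i\|\widetilde f_i\|^2$. The Cauchy--Schwarz inequality gives
\[
|Z^\circ-Z_j|+\Big|\int\widetilde f_j(\widetilde v_j-v_j)\,d\nu\Big|\lessapprox\Delta,
\]
and in particular $Z^\circ\lessapprox Z_j+L_j/t$. The functions $\widetilde f_j\widetilde v_j$ and $\sum_ia_i\widetilde f_i^{\,2}$ are bounded by $2L_j$ and have squared norms $\lessapprox L_jZ^\circ$. By Bernstein's inequality, conditionally on $\widetilde\eta$, replacing $\nu$ by $\widetilde\nu$ changes their integrals by $\lessapprox\Delta$.

It remains to bound $\int(\widetilde f_j-f_j)v_j\,d\nu=\int X\,d(\widetilde\eta-\eta)$, where
\[
X(\xi,\theta)=\jb\xi^{\beta/2}\int m_j(r\xi)\cos2\pi(ry_j\cdot\xi+\theta)\,v_j\,d\nu(r),\qquad|X|\leq2L_j.
\]
Obtain $X^\sharp$ from $X$ by deleting from $v_j$ the terms $a_if_i$ with $|\xi|<2\delta_{i+1}^{-1}$. Each deleted term contributes $\lesssim L_ia_i\|f_i\|\lessapprox\sqrt{L_jZ_j}$. Put $\Theta_j=\int|X^\sharp|^2d\eta$. Then $\int X^2d\eta\lessapprox\Theta_j+L_jZ_j$, and Bernstein's inequality gives the required estimate.

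Finally we bound the integral of $\Theta_j$. We have $X^\sharp=O(1)$ for $|\xi|\leq1$ and $X^\sharp=0$ for $|\xi|\geq\delta_{j+1}^{-1}$. For other $\xi$, each remaining $f_i$ involves only frequencies $|\xi'|\leq|\xi|/2$. Expand these $f_i$ and write the cosines as exponentials. Then $\jb\xi^{-\beta/2}X^\sharp$ becomes a linear combination of functions $\widehat\sigma(\pm y_j\cdot\xi\pm y_i\cdot\xi')$ with $|\sigma|\leq\nu$ and $|\xi'|\leq|\xi|/2$. The measures $\sigma$ and the coefficients do not depend on $u$, and the moduli of the coefficients sum to at most $3/2$. After the contribution of $y_0$ is absorbed into $\sigma$, Lemma \ref{meansq} applies with $\rho=|\xi|$. Thus
\[
\int|X^\sharp|^2d(\mu_j+\mu_j')\lessapprox\jb\xi^{\beta-s}\lessapprox\delta_j^{-(\beta-s)_+},
\]
and we integrate with respect to $\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{dual}]
We may assume $\min_{RY}f=2M+1$ with $M\geq0$. Define
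\[
D_j=\int(M-G_j-2^{-j}Z_j)_+\,d\mu_j.
\]
Since $f$ is Lipschitz, $f_j\geq2M$ on $R\times\supp(\mu_j)$ for all large $j$. For those $j$ we have $G_j\geq M$ on $\supp(\mu_j)$, so $D_j=0$. We claim there are $j_0,C,c>0$, independent of $\eta$, such that
\begin{equation}\label{rec}
D_{j-1}\leq20D_j+C^j\delta_j^{c}\qquad(j>j_0).
\end{equation}
If $M\geq6L_j$, then $D_{j-1}\leq M+2L_j\leq2(M-2L_j)\leq2D_j$. So suppose $M<6L_j$, and put $B=\delta_j^{-\gamma}$. By \eqref{gamma}, $B/L_j$ grows faster than any exponential in $j$. Lemma \ref{sample} and the arithmetic-geometric mean inequality therefore give, for $j>j_0$,
\[
|\widetilde G_j-G_j|+|\widetilde Z_j-Z_j|\leq2^{-j-1}Z_j+C^j\Theta_j/B+B/t
\]
with probability at least $1-1/n_j$ at each $u$. Hence the hypotheses of Lemma \ref{transfer} hold for the functions defined by
\begin{align*}
Bg^-&=M-G_j-2^{1-j}Z_j-C^j\Theta_j/B,\\
Bg&=M-\widetilde G_j-3\cdot2^{-j-1}\widetilde Z_j,\\
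Bg^+&=M-G_j-2^{-j}Z_j+C^j\Theta_j/B.
\end{align*}
The function $g$ is determined by $M\in[0,6L_j]$ and the $2t$ samples. A sampled frequency longer than $\delta_{j+1}^{-1}$ can be replaced by one of exactly that length without changing $g$. So the possible functions $g$ form an admissible system that depends only on $\beta$ and $\gamma$. By \eqref{super}, Jensen's inequality, and Lemmas \ref{transfer} and \ref{sample},
\[
D_{j-1}\leq\int(M-G_j-2^{1-j}Z_j)_+\,d\mu_j'\leq20D_j+C^j\big(\delta_j^{\gamma-(\beta-s)_+}+\delta_j^{\alpha-\gamma}\big)
\]
for a larger $C$. This proves \eqref{rec}. Iterating it gives
\[
M-2L_{j_0}\leq D_{j_0}\leq\sum_{j\geq1}(20C)^j2^{-cj^2}<\infty,
\]
which proves \eqref{dual} and Theorem \ref{measures}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

The set $R$ is obtained by applying the following proposition repeatedly.

\begin{prop}\label{step}
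Let $Y\subseteq[1,2]$ be non-empty and compact, let $\sigma\geq0$, and suppose $\max\{\sigma,\dimM(Y)\}<\sigma'<1/2$. Let $\psi\geq0$ be smooth and supported in $[1,2]$, and let $\eta>0$. There are a smooth function $w:\RR\to[0,1]$ and an absolutely convergent series $h(x)=1+\sum_nc_ne(\xi_nx)$ such that
\begin{enumerate}[(a)]
\item $w(r)h(ry)=0$ for all $r\in[1,2]$ and $y\in Y$,
\item $\sum_n|c_n|\jb{\xi_n}^{-\sigma'}\leq\eta$,
\item $|(\psi-\psi w)^\wedge(\tau)|\leq\eta\jb\tau^{-\sigma}$ for all $\tau\in\RR$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
List the non-empty sets $(c^{-1}Y)\cap[1,2]$, $c\in\mathbb Q\setminus\{0\}$, as $Y_1,Y_2,\dots$, with each repeated infinitely often. Choose $\sigma_n'\in(b/2,1/2)$ tending to $b/2$, and a smooth probability density $\psi_0$ supported in $[1,3/2]$. Given $\psi_{n-1}$, apply Proposition \ref{step} to $Y_n$ and $\psi_{n-1}$ with $\sigma=b/2$, $\sigma'=\sigma_n'$ and $\eta=4^{-n}$. Call the resulting functions $w_n,h_n$, and put $\psi_n=\psi_{n-1}w_n$.

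Let $R=\bigcap_n\supp(\psi_n)$. By (c), the decreasing limit of the $\psi_n$ has integral at least $2/3$ and Fourier transform $O(\jb\tau^{-b/2})$. So $|R|>0$ and $\dim_F(RY)\geq\dim_F(R)\geq b$.

Suppose a probability measure $\lambda$ on $RY$ satisfies $|\widehat\lambda(\tau)|\lesssim\jb\tau^{-b'/2}$ with $b<b'\leq1$. It has no atoms, so we may localize it smoothly to a small neighbourhood of a non-zero point of its support. Recall that $R\subseteq[1,3/2]$. After a rational dilation and normalization, $\lambda$ is therefore carried by $RY_n$ for infinitely many $n$. By (a) and continuity, $h_n$ vanishes on $RY_n$. For large such $n$, (b) gives $0=\int h_n\,d\lambda=1+O(4^{-n})$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{step}: General Construction}

Fix $a,t,c$ with
\[
c>0,\qquad\max\{\sigma,\dimM(Y)\}+2c<a<t<\sigma'.
\]
Fix $K>20$ with $t\log K/\log(K/20)<\sigma'$, and $0<\epsilon\leq c^2/4$ with $1/\epsilon\in\ZZ$. Next choose a large integer $l$ (see Lemma \ref{overlap}) and an even integer $p>11/\epsilon$. Then choose an integer $n$ that is large in terms of all of these, and put $m=n/\epsilon$. Finally, let the integer $N$ tend to infinity, and put
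\[
\delta=N^{-m},\qquad k=\lceil t\log N/\log(K/20)\rceil.
\]
Thus $(20/K)^k\leq N^{-t}$ and $K^k=o(N^{\sigma'})$. Implicit constants may depend on all the parameters except $N$. Exponents denoted by $C$ may change from line to line but are \emph{independent of $n$ and $m$}. So $N^C$ is as small a power of $1/\delta$ as we wish.

An interval of level $i$ is one of the $N^i$ closed intervals obtained by dividing $[1,2]$ into equal parts. Among the covers of $Y$ by intervals of level at most $m$, let $\mathcal I$ minimize $\sum_{I\in\mathcal I}|I|^a$. Write $i(I)$ for the level of $I$ and $y_I$ for its left endpoint. The members of $\mathcal I$ have disjoint interiors, so there are at most $1/\delta$ of them. Comparison with a cover of level $m$ gives
\begin{equation}\label{content}
\sum_{I\in\mathcal I}|I|^a\leq\delta^{2c}.
\end{equation}
In particular $i(I)\geq n$. Let $\mu$ be the measure that spreads mass $|I|^a$ uniformly over each $I\in\mathcal I$. Minimality gives $\mu(J)\leq|J|^a$ for intervals $J$ of any level. Hence $\mu(J)\leq2N|J|^a$ for all intervals $J$.

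Let $u_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq k$, be independent random variables with a fixed smooth density supported in $[0,1/K]$. Put $\omega_{ij}=N^iu_{ij}$. Let $\|x\|_\ZZ$ be the distance from $x$ to $\ZZ$, and let $h_0(x)=K(1-K\|x\|_\ZZ)_+$. Fix a smooth $1$-periodic function $\phi$ with values in $[0,1]$ that equals $1$ when $\|x\|_\ZZ\leq3/K$ and $0$ when $\|x\|_\ZZ\geq4/K$. The usual construction from $e^{-1/x}$ ensures that
\begin{equation}\label{bump}
|\phi^{(M)}|\lesssim_{M,\vartheta}\phi^{1-\vartheta}\qquad(M\geq0,\ 0<\vartheta<1).
\end{equation}
Define
\[
h(x)=\prod_{i\leq m}\prod_{j\leq k}h_0(\omega_{ij}x),\qquad b_I(r)=\prod_{i\leq i(I)}\prod_{j\leq k}\phi(\omega_{ij}ry_I),\qquad w=\prod_{I\in\mathcal I}(1-b_I).
\]

For $r\in[1,2]$, $y\in I$ and $i\leq i(I)$, we have $|\omega_{ij}r(y-y_I)|\leq2/K$. So $h(ry)\neq0$ forces $b_I(r)=1$, which proves (a).

The function $h_0$ has mean $1$ and non-negative Fourier coefficients with sum $K$. Multiplying out gives $h(x)=\sum_{\kappa\in\ZZ^{mk}}c_\kappa e((\kappa\cdot\omega)x)$ with deterministic $c_\kappa\geq0$ and $c_0=1$. If $i$ is the largest index for which some $\kappa_{ij}\neq0$, then $\kappa\cdot\omega$ has density $O(N^{-i})$, so $\EE\jb{\kappa\cdot\omega}^{-\sigma'}\lesssim N^{-i\sigma'}$. Therefore
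\[
\EE\sum_{\kappa\neq0}c_\kappa\jb{\kappa\cdot\omega}^{-\sigma'}\lesssim\sum_{i=1}^m(K^kN^{-\sigma'})^i\to0,
\]
and (b) holds with probability tending to $1$.

\subsection{Proof of Proposition \ref{step}: Overlaps}

To prove (c), we expand $w$ by inclusion-exclusion. We first show that the expansion can be stopped after a bounded number of steps, once nearby intervals are grouped together. We then estimate high moments of the remaining terms.

A semialgebraic set has bounded complexity if it is defined by boundedly many polynomial equations and inequalities of bounded degree. We use two standard facts \cite{BCR}. Such a subset of $\RR$ is a union of boundedly many points and intervals. Boolean operations and projections, and hence quantifiers, preserve bounded complexity (Tarski--Seidenberg).

\begin{lemma}\label{semi}
If $E\subseteq[1,2]^S$ is semialgebraic of bounded complexity, then the product measure $\mu^S$ satisfies $\mu^S(E)\lesssim N^S|E|^{a-1/m}$.
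\end{lemma}

\begin{proof}
The case $S=1$ is immediate. For $S>1$, let $E_\lambda\subseteq[1,2]^{S-1}$ be the set of points over which the fibre of $E$ contains an interval longer than $\lambda$. It has bounded complexity, and $|E_\lambda|\leq|E|/\lambda$. By induction,
\[
\mu^S(E)\lesssim N\int_0^1\lambda^{a-1}\mu^{S-1}(E_\lambda)\,d\lambda\lesssim N^S|E|^{a-1/m}\int_0^1\lambda^{1/m-1}\,d\lambda.\qedhere
\]
\end{proof}

Consider $I_1,\dots,I_S\in\mathcal I$, of levels $i_1,\dots,i_S$. Let $r_s\in[1,2]$, $y_s\in I_s$ and $x=(r_sy_s)_{s\leq S}$. Let $D$ be a large integer depending only on $S$ and $K$. For $1\leq i\leq m$, put $A_i=\{s:i_s\geq i\}$. Let $V_i$ be the real span of the $\kappa\in\ZZ^S$ that are supported in $A_i$ and satisfy $|\kappa|_\infty\leq D$ and $|\kappa\cdot x|\leq DN^{-i}$. Define
\[
g(x)=\sum_{i=1}^m(\#A_i-\dim V_i)\geq0.
\]
The generating sets of the $V_i$ decrease with $i$. Choose a basis of generators for $V_m$, extend it successively to $V_{m-1},\dots,V_1$, and complete it with coordinate vectors. This gives linearly independent $\kappa_1,\dots,\kappa_S\in\ZZ^S$ with $|\kappa_s|_\infty\leq D$, and integers $0\leq j_s\leq m$, such that
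\begin{equation}\label{basis}
\supp\kappa_s\subseteq\{s':i_{s'}\geq j_s\},\qquad|\kappa_s\cdot x|\lesssim N^{-j_s},\qquad\sum_sj_s=\sum_si_s-g(x).
\end{equation}

\begin{lemma}\label{size}
$\PP\big(b_{I_s}(r_s)\neq0\text{ for all }s\big)\leq N^{-tg(x)}$.
\end{lemma}

\begin{proof}
Choose a smooth $1$-periodic $\chi$ with values in $[0,1]$ and mean at most $13/K$ that equals $1$ where $\|\cdot\|_\ZZ\leq6/K$. By independence, the probability is at most the product over $(i,j)$ of
\[
\EE\prod_{s\in A_i}\chi(\omega_{ij}x_s)=\sum_{\kappa\in\ZZ^{A_i}}\widehat{\chi^{\otimes A_i}}(\kappa)\,\EE\, e(N^iu_{ij}\,\kappa\cdot x).
\]
If $\kappa\notin V_i$, then $|\kappa|_\infty>D$ or $N^i|\kappa\cdot x|>D$. For large $D$, these terms total at most $K^{-S}$. The terms with $\kappa\in V_i$ sum to the expected average of $\chi^{\otimes A_i}$ over a coset of a subtorus of dimension $q=\#A_i-\dim V_i$. Some $q$ coordinates are jointly uniform on that coset, so the average is at most $(13/K)^q$. Thus the factor indexed by $(i,j)$ is at most $(20/K)^q$, a bound which is trivial when $q=0$. Now multiply, using $(20/K)^k\leq N^{-t}$.
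\end{proof}

Put $i^-(I)=n\lfloor i(I)/n\rfloor-n$, so that $i^-(I)+n\leq i(I)<i^-(I)+2n$. Two members of $\mathcal I$ belong to the same \emph{cluster} if they have the same value of $i^-$ and lie in the same interval of level $i^-$. Call $I$ \emph{active} at $r$ if $b_I(r)\neq0$. Let $X(r)$ be the number of active intervals, and $X^*(r)$ the number of clusters that contain one.

\begin{lemma}\label{overlap}
One can choose $l$, independently of $n$, so that $\EE\big(X(r)^l\one_{X^*(r)\geq l}\big)\lesssim\delta^5$ uniformly for $r\in[1,2]$.
\end{lemma}

\begin{proof}
Fix $S$, the levels $i_s$, and an integer $\gamma\geq0$. Consider the tuples $(I_s)$ for which $x=(ry_{I_s})_s$ has $g(x)=\gamma$. By \eqref{basis}, their boxes $\prod_sI_s$ lie in $O(1)$ parallelepipeds $\{y:|\kappa_s\cdot y|\lesssim N^{-j_s}\text{ for all }s\}$, each of volume $\lesssim N^{\gamma-\sum i_s}$. Each box has $\mu^S$-measure $N^{-a\sum i_s}$. By Lemma \ref{semi}, there are $\lesssim N^{2S+a\gamma}$ such tuples. Lemma \ref{size} now gives
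\begin{equation}\label{count}
\EE\,\#\{\text{$S$-tuples of active intervals with }g\geq\gamma\}\lesssim N^{2S-(t-a)\gamma}.
\end{equation}
In particular $\EE X^{2l}\lesssim N^{4l}$.

Take $S=\lceil11/((t-a)\epsilon)\rceil$, the corresponding $D$, and $l>3(2D+1)^S/\epsilon$. If $X^*\geq l$, then at least $\epsilon l$ active intervals lie in distinct clusters and share a value of $i^-$. Choose $S$ of them one at a time so that
\[
|\kappa\cdot(y_{I_1},\dots,y_{I_S})|\geq N^{-i^-}\quad\text{for all $\kappa\in\ZZ^S$ with }0<|\kappa|_\infty\leq D.
\]
This is possible because each $\kappa$ excludes at most three candidates, at the step corresponding to its last non-zero coordinate. For this tuple, $V_i=0$ and $\#A_i=S$ whenever $i^-<i\leq i^-+n$. So $g\geq Sn$, and \eqref{count} gives $\PP(X^*\geq l)\lesssim N^{2S}\delta^{11}$. The Cauchy--Schwarz inequality finishes the proof, since $N^{2l+S}\leq\delta^{-1/2}$.
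\end{proof}

Order each cluster $\Gamma$ from left to right, and put
\[
b_I^*=b_I\prod_{I'\in\Gamma,\ I'<I}(1-b_{I'})\quad(I\in\Gamma),\qquad b_\Gamma=\sum_{I\in\Gamma}b_I^*=1-\prod_{I\in\Gamma}(1-b_I).
\]
Let $W_q$ be the $q$-th elementary symmetric polynomial in the $b_\Gamma$. Since $w=\prod_\Gamma(1-b_\Gamma)$, the Bonferroni inequalities give
\begin{equation}\label{bonf}
\Big|1-w+\sum_{q=1}^{l-1}(-1)^qW_q\Big|\leq W_l\leq X^l\one_{X^*\geq l}.
\end{equation}

\subsection{Proof of Proposition \ref{step}: Fourier Decay}

Put $T=N^{3n}=\delta^{-3\epsilon}$.

\begin{lemma}\label{moment}
If $1\leq q<l$ and $1\leq|\tau|\leq\delta^{-7}$, then $\EE|\widehat{\psi W_q}(\tau)|^p\lesssim N^C(T/|\tau|)^{pa}$.
\end{lemma}

\begin{proof}
Let $S=pq$. Split $\{1,\dots,S\}$ into $p$ blocks of size $q$, and let $[s]$ be the block containing $s$. For $r\in\RR^p$ and $y\in\RR^S$, write $r\circ y=(r_{[s]}y_s)_s$. Expanding the $p$-th power bounds the moment by
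\begin{equation}\label{expand}
\sum_{(I_s)\in\mathcal I^S}\Big|\int e(\zeta\cdot r)\,\psi^{\otimes p}(r)P(r)\,dr\Big|,\qquad P(r)=\EE\prod_sb^*_{I_s}(r_{[s]}),
\end{equation}
where each coordinate of $\zeta\in\RR^p$ is $\pm\tau$. We may fix the levels $i_s$, as there are $O(1)$ choices. Call a quantity negligible if it is $O(N^{-M})$ for every $M$. There are at most $\delta^{-S}$ tuples, so negligible terms can be discarded.

\emph{Step 1: A partition of unity.} For $\kappa\in\ZZ^S$ with $0<|\kappa|_\infty\leq N$, let $\ell_\kappa=\max\{N^{-i_s}:s\in\supp\kappa\}$. Let $d_\kappa(x)$ be the least of $\ell_\kappa,2\ell_\kappa,4\ell_\kappa,\dots$ that is at least $|\kappa\cdot x|$. On $[1,4]^S$, the vector $\mathbf d=(d_\kappa(x))_\kappa$ is constant on the faces of an arrangement of $O(N^{S+1})$ hyperplanes. It therefore takes $O(N^C)$ values.

Fix a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $[1/4,2]$ and is supported in $[1/8,4]$. Order the values $\mathbf d$ arbitrarily, and set
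\[
\chi^0_{\mathbf d}(x)=\prod_\kappa\chi\Big(\frac{\ell_\kappa^2+(\kappa\cdot x)^2}{d_\kappa^2}\Big),\qquad\chi_{\mathbf d}=\chi^0_{\mathbf d}\prod_{\mathbf d'<\mathbf d}(1-\chi^0_{\mathbf d'}).
\]
The $\chi_{\mathbf d}$ sum to $1$ on $[1,4]^S$, and $d_\kappa\approx\ell_\kappa+|\kappa\cdot x|$ on $\supp\chi_{\mathbf d}$. For \emph{any} $y\in\prod_sI_s$, the integral in \eqref{expand} is the sum over $\mathbf d$ of
\[
J_{\mathbf d}(y)=\int e(\zeta\cdot r)F(r)\,dr,\qquad F(r)=\psi^{\otimes p}(r)P(r)\chi_{\mathbf d}(r\circ y).
\]

Fix $\mathbf d$. Define a norm on $\RR^S$ by $\|z\|^2=\sum_\kappa(\kappa\cdot z/d_\kappa)^2$, and let $\Delta$ be the volume of its unit ball. Then $|z|\lesssim\|z\|$, $\Delta\gtrsim\delta^C$, and $\|x\|\leq N^C$ on $\supp\chi_{\mathbf d}$. If $r\in\supp F$ and $x=r\circ y$, the vectors in \eqref{basis} have $d_{\kappa_s}\lesssim N^{-j_s}$. Their determinant is a non-zero integer, so $\Delta\lesssim N^{g(x)-\sum i_s}$. By Lemma \ref{size},
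\begin{equation}\label{Fsize}
|F(r)|\lesssim N^{-ag(x)}\lesssim\Delta^{-a}\mu^S\Big(\prod_sI_s\Big).
\end{equation}

\emph{Step 2: Smoothness.} Consider the ellipsoid $\Omega_y=\{z\in\RR^p:\|z\circ y\|\leq1\}$. We claim that the directional derivatives of $F$ satisfy
\begin{equation}\label{smooth}
|\partial_z^MF|\lesssim_MN^{2+2nM}\qquad(z\in\Omega_y,\ M\geq0).
\end{equation}
The $M$-th derivative of $\psi^{\otimes p}(r)\chi_{\mathbf d}(r\circ y)$ is $O(N^{CM})$, because $d_\kappa\approx d'_\kappa$ wherever the supports of $\chi^0_{\mathbf d}$ and $\chi^0_{\mathbf d'}$ meet. So it suffices to prove \eqref{smooth} for $P$, at points $r\in[1,2]^p$ with $x=r\circ y\in\supp\chi_{\mathbf d}$.

In the $s$-th factor of $\prod_sb^*_{I_s}(r_{[s]})$, replace each argument $\omega_{ij}r_{[s]}y_{I'}$ of $\phi$ by
\[
\theta_{ij,s}+N^iu_{ij}r_{[s]}(y_{I'}-y_s).
\]
This defines a function $\Phi(\theta,u,r)$, periodic in each $\theta_{ij}\in\RR^S$, with
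\[
P(r)=\EE\,\Phi\big((N^iu_{ij}\,r\circ y)_{ij},u,r\big).
\]
Since $I'$ and $I_s$ lie in one cluster, $N^i|y_{I'}-y_s|\leq N^{2n}$, and $\Phi$ depends on $\theta_{ij,s}$ only if $i<i_s+n$.

Any partial derivative of $\Phi$ of fixed total order $M_1$, and of order $M_2$ in $(u,r)$, is $O(N^{1+2nM_2})$. To see this, keep the notation $b_{I'}$ for the modified functions. By \eqref{bump}, such a derivative of $b_{I'}$ is $O(N^{2nM_2}b_{I'}^{1-\vartheta})$. If $\Sigma=\sum b_{I'}$ is a sum of at most $1/\delta$ terms, then $\sum b_{I'}^{1-\vartheta}\leq\delta^{-\vartheta}(1+\Sigma)$. By the Leibniz rule, the derivative of $\prod(1-b_{I'})$ is
\[
\lesssim N^{2nM_2}\delta^{-\vartheta M_1}(1+\Sigma)^{M_1}e^{M_1-\Sigma}\lesssim N^{2nM_2}\delta^{-\vartheta M_1}.
\]
Taking $\vartheta$ small gives the stated bound for $\Phi$.

Now $\partial_z^MP$ is the expectation of
\[
\Big(z\cdot\nabla_r+\sum_{i,j}N^iu_{ij}(z\circ y)\cdot\nabla_{\theta_{ij}}\Big)^M\Phi,
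\]
which has $(mk+1)^M\lesssim N$ terms. In a given term, at most $M$ of the blocks $\theta_{ij}$ are differentiated, say $M_{ij}\geq1$ times each. Expand $\Phi$ in a Fourier series in these blocks only. The coefficients obey the derivative bounds above, with additional rapid decay in the frequencies. So the terms with a frequency larger than $N$ are negligible.

In any other non-zero term, the frequency $\kappa$ of the block $(i,j)$ is non-zero and satisfies $N^i\ell_\kappa\leq N^n$. It contributes the factor
\[
\big(2\pi\sqrt{-1}\,N^iu_{ij}\,\kappa\cdot(z\circ y)\big)^{M_{ij}}e(N^iu_{ij}\,\kappa\cdot x),
\]
where $N^i|\kappa\cdot(z\circ y)|\leq N^id_\kappa\lesssim N^n+N^i|\kappa\cdot x|$. If $N^i|\kappa\cdot x|\leq N^{2n}$, this factor is $O(N^{2nM_{ij}})$. Otherwise, integrate by parts $M_{ij}$ times in $u_{ij}$, on which the other blocks do not depend. Each integration gains $N^{2n}/(N^i|\kappa\cdot x|)$, which leads to the same bound. Summing over the frequencies and the terms proves \eqref{smooth}.

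By \eqref{smooth} and integration by parts, $J_{\mathbf d}(y)$ is negligible unless $|\zeta\cdot z|\leq T$ for all $z\in\Omega_y$. This condition says that $\zeta\in T\Omega_y^\circ$, where $\Omega_y^\circ$ is the polar ellipsoid.

\emph{Step 3: Counting.} Fix $C_0$, independent of $n$, with $\supp F\subseteq[1,2]^p\cap N^{C_0}\Omega_y$. For $\lambda>0$, let $E_\lambda$ be the set of $y\in[1,2]^S$ such that
\[
|\Omega_y|>\lambda,\qquad[1,2]^p\cap N^{C_0}\Omega_y\neq\emptyset,\qquad\zeta\in T\Omega_y^\circ.
\]
This set is semialgebraic of bounded complexity, because $\|z\circ y\|^2$ and $|\Omega_y|^{-2}$ are polynomials of bounded degree. It is empty unless $\lambda\lesssim1$. By \eqref{Fsize} and Step 2, up to a negligible error,
\[
|J_{\mathbf d}(y)|\lesssim N^C\Delta^{-a}\mu^S\Big(\prod_sI_s\Big)\int_0^\infty\one_{E_\lambda}(y)\,d\lambda.
\]
Average over $y\in\prod_sI_s$ and sum over the tuples. The contribution of $\mathbf d$ to \eqref{expand} is then
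\begin{equation}\label{contribution}
\lesssim N^C\Delta^{-a}\int_0^{O(1)}\mu^S(E_\lambda)\,d\lambda.
\end{equation}

We claim that
\begin{equation}\label{volume}
|E_\lambda|\lesssim N^C\Delta\,(T/|\tau|)^p\lambda^{-2}.
\end{equation}
By a change of variables, $|E_\lambda|$ is comparable to the measure of the set of pairs $(\rho,y)\in[1,2]^p\times[1/2,2]^S$ with $\rho\circ y\in E_\lambda$. With coordinatewise operations, $\Omega_{\rho\circ y}=\rho^{-1}\Omega_y$. So each such pair satisfies
\[
|\Omega_y|>\lambda,\qquad[1,4]^p\cap N^{C_0}\Omega_y\neq\emptyset,\qquad\zeta/\rho\in T\Omega_y^\circ.
\]
The map $\rho\mapsto\zeta/\rho$ is injective with Jacobian $\approx|\tau|^p$, and $|\Omega_y^\circ|\approx|\Omega_y|^{-1}$. Hence, for each $y$, the possible $\rho$ have measure $\lesssim(T/|\tau|)^p/\lambda$.

The first two conditions imply that $\{r\in[1/2,5]^p:\|r\circ y\|\leq2N^{C_0}\}$ contains a translate of a fixed small multiple of $\Omega_y$, and so has measure $\gtrsim\lambda$. On the other hand, for each $r\in[1/2,5]^p$, the set $\{y:\|r\circ y\|\leq2N^{C_0}\}$ has measure $\lesssim N^C\Delta$. By Fubini's theorem, the possible $y$ have measure $\lesssim N^C\Delta/\lambda$. This proves \eqref{volume}.

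Insert \eqref{volume} into \eqref{contribution} using Lemma \ref{semi}. The integral in $\lambda$ converges because $a<1/2$. Since $\Delta(T/|\tau|)^p\gtrsim\delta^C$, replacing the exponent $a-1/m$ by $a$ costs a factor $N^C$. The powers of $\Delta$ then cancel, leaving $N^C(T/|\tau|)^{pa}$. Summing over the $O(N^C)$ values of $\mathbf d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}(c)]
Let $H=(\psi-\psi w)^\wedge$. We show that $\sup_\tau\jb\tau^\sigma|H(\tau)|\to0$ in probability, by treating three ranges of $\tau$.

Suppose $|\tau|\leq\delta^{-c}$. Lemma \ref{size} with $S=1$ gives $\PP(b_I(r)\neq0)\leq|I|^t$. So $\EE\int_1^2(1-w)\leq\delta^{2c}$ by \eqref{content}. With probability tending to $1$ we have $|H|\lesssim\delta^c$ everywhere, which suffices in this range.

Suppose $|\tau|\geq\delta^{-7}$. Since $|w'|\leq\sum_I|b_I'|\lesssim\delta^{-3}$, we have $|H(\tau)|\lesssim\delta^{-3}|\tau|^{-1}\leq\delta^{1/2}|\tau|^{-1/2}$.

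Finally, suppose $\delta^{-c}\leq|\tau|\leq\delta^{-7}$. For $1\leq q<l$, Lemma \ref{moment} and the choice of $c$ and $\epsilon$ give
\[
\big(\EE|\widehat{\psi W_q}(\tau)|^p\big)^{1/p}\lesssim\delta^{-2\epsilon}|\tau|^{-a}\leq\delta^{2\epsilon}|\tau|^{-\sigma}.
\]
Take a $\delta^4$-net of this range, with $O(\delta^{-11})$ points. Since $\epsilon p>11$, Markov's inequality shows that, with probability tending to $1$, we have $|\widehat{\psi W_q}(\tau)|\leq\delta^\epsilon|\tau|^{-\sigma}$ for all these $q$ and all points of the net. By Lemma \ref{overlap}, also $\int_1^2W_l\leq\delta^4$ with probability tending to $1$. Using \eqref{bonf} and $|H'|\lesssim1$, we obtain
\[
|H(\tau)|\lesssim\delta^\epsilon|\tau|^{-\sigma}+\delta^4\lesssim\delta^\epsilon|\tau|^{-\sigma}
\]
throughout the range. Thus (a), (b) and (c) hold together with positive probability when $N$ is large. This completes the proofs of Proposition \ref{step} and Theorem \ref{upper}.
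\end{proof}

\end{document}
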